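\documentclass[11pt]{article}
\usepackage{a4,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{\it Remark\/}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CE}{\mathcal E}
\newcommand{\curl}{\mathop{\rm curl}\nolimits}
\newcommand{\Real}{\mathop{\rm Re}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\qed}{\hfill\ensuremath{\Box}}

\begin{document}
\title{Sharp bounds, in terms of capacity, on the compressibility of a
2-dimensional hole and on the degenerate scales of plane elasticity and
Stokes flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how closely the logarithmic capacity $c$ of a connected plane set
of arbitrary shape controls several of its elastic and hydrodynamic properties.
The expansion of a hole under hydrostatic tension, and the torque on a cylinder
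rotating in a viscous fluid, lie between one and two times their values for the
circle of the same capacity. The two degenerate scales of the elastic or Stokes
single layer operator lie between $1/c$ and $e^{1/\kappa}/c$, where $\kappa$ is
Kolosov's constant. The Green function of a simply connected clamped plate lies,
on the diagonal, between $r^2/32\pi$ and $r^2/16\pi$, where $r$ is the conformal
radius. All the constants are optimal, and the new bounds are attained only by
straight slits. They follow from a sharp coefficient inequality for the
reciprocal of the derivative of a univalent function.
\end{abstract}

\section{Introduction}

A basic question about an inclusion of arbitrary shape is how much its response
to an electric field reveals about its response to a mechanical load. In two
dimensions the electrical problem is well understood. The polarizability of a
connected hole, averaged over directions, is $2\pi c^2$, where $c$ is its
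logarithmic capacity, and much is known about how $c$ depends on the geometry
\cite{PS,Ransford}. The elastic problem is biharmonic, and has neither a maximum
principle nor conformal invariance. The compressibility of a hole has been
calculated for many particular shapes (see, for example,
\cite{Muskhelishvili,Zimmerman,KTS}). The cross-property bounds of Gibiansky and
Torquato \cite{GT}, taken in the dilute limit, show that no hole expands less
under hydrostatic tension than the circular hole of the same capacity. For holes
they give no bound in the other direction. One can enclose the hole in a disc of
radius $2c$, which shows that it expands at most four times as much as the
circular hole, and we know of no better general bound. For a straight crack the
factor is two.

The same gap occurs for boundary integral equations. The single layer operator
of Laplace's equation is positive definite exactly when $c<1$ \cite{McLean}, so
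it degenerates when the boundary is dilated by the factor $1/c$. The single
layer operators of plane elasticity and of Stokes flow have two such degenerate
scales \cite{VM,DM}, which for Stokes flow also determine the drag on a
translating cylinder. Corfdir and Bonnet \cite{CB1} characterized these scales
variationally and bounded them from above using the Laplace scale, and in
\cite{CB2} they calculated them for a number of shapes. However, to guarantee
that the operator is positive one needs a bound from below. Comparison with an
enclosing circle, as in the work of Vodi\v{c}ka and Manti\v{c} \cite{VM}, gives
the lower bound $e^{1/2\kappa}/2c$. Here $\kappa$ is Kolosov's constant, equal
to $3-4\nu$ in plane strain and to $1$ for Stokes flow.

In this paper we obtain the optimal constant in both problems, for every
connected compact set and with no assumption on its boundary. The factor four is
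replaced by two (Theorem \ref{thm:T}), and the lower bound $e^{1/2\kappa}/2c$ by
$1/c$ (Theorem \ref{thm:M}). In both cases the line segment is the only extremal
set. By inversion the first result becomes an analogue of Koebe's theorem for
clamped plates (Theorem \ref{thm:plate}). Earlier connections between the
biharmonic Green function and conformal mapping can be found in
\cite{Garabedian}.

Our trial fields are built from the electrostatic potentials of the set, in the
manner of P\'olya and Szeg\H{o} \cite{PS}. Their energies are quartic in the
electric field. Once the null-Lagrangians have been integrated out, what remains
is a weighted integral of $|g'|^{-2}$, where $g$ is the exterior conformal map.
The main step, taken in Section \ref{sec:coef}, is to bound this integral
sharply. The bounds on the compressibility are derived in Section \ref{sec:T},
and their attainability is settled in Section \ref{sec:att}. Plates are treated
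in Section \ref{sec:plate} and degenerate scales in Section \ref{sec:M}.

\section{Preliminaries}

We identify $x\in\R^2$ with $z=x_1+ix_2$, and write
$\partial=(\partial_1-i\partial_2)/2$ and
$\bar\partial=(\partial_1+i\partial_2)/2$. Let $K$ be a compact connected set
with more than one point, and let $D$ be the unbounded component of its
complement. There is a conformal map
\begin{equation}
 z=g(\zeta)=c\,(\zeta+a_0+a_1\zeta^{-1}+a_2\zeta^{-2}+\cdots)
\end{equation}
of $|\zeta|>1$ onto $D$, where $c>0$ is the capacity of $K$. We denote its
inverse by $\zeta(z)=\rho e^{i\theta}$. By the area theorem \cite{Duren},
$|a_1|\le1$, with equality exactly when $K$ is a segment. Define
\begin{equation}\label{BS}
 B=\frac{c}{g'(\zeta)}=\sum_{n\ge0}b_n\zeta^{-n},\qquad
 S=\sum_{n\ge2}\frac{|b_n|^2}{(n-1)(n+1)(n+3)},
\end{equation}
and note that $b_0=1$, $b_1=0$ and $b_2=a_1$. We say that $K$ is
\emph{normalized} if $c=1$ and $a_0=0$, and \emph{regular} if $g$ extends
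univalently across the unit circle. For $t>1$ let $K_t$ be the closed region
bounded by the curve $\rho=t$. It is regular, it contains $K$ in its interior,
its capacity is $tc$, and its coefficients in (\ref{BS}) are $b_nt^{-n}$.

Call a real function $\psi\in H^2_{\rm loc}(\R^2)$ \emph{admissible} if
$\nabla\nabla\psi\in L^2(\R^2)$ and $\psi=|z|^2/2$ in a neighborhood of $K$. The
first quantity we will bound is
\begin{equation}\label{defT}
 T(K)=\inf_{\psi\ {\rm admissible}}\int_{\R^2}(\Delta\psi)^2 .
\end{equation}
It is unchanged by rigid motions of $K$ and scales like an area.

Every admissible $\psi$ can be approximated, in the seminorm
$\|\nabla\nabla\psi\|_{L^2}$, by smooth admissible functions which are affine
outside a disc. To see this, subtract from $\psi$ the affine function provided
by Poincar\'e's inequality on the annulus $R<|z|<2R$, cut off the difference
across this annulus, and add the affine function back. The error is at most a
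constant times $\|\nabla\nabla\psi\|_{L^2(|z|>R)}$. Then convolve with a narrow
radial mollifier, which changes $|z|^2/2$ only by a constant, and subtract that
constant. For these approximations the null-Lagrangian $\det\nabla\nabla\psi$
has integral zero. Since
$16|\bar\partial^2\psi|^2=(\Delta\psi)^2-4\det\nabla\nabla\psi$, it follows that
\begin{equation}\label{null}
 \int_{\R^2}(\Delta\psi)^2=16\int_{\R^2}|\bar\partial^2\psi|^2
\end{equation}
for every admissible $\psi$. The same identity holds for smooth real functions
of compact support.

The quantity $T$ has two standard interpretations. First let $K$ be a
traction-free hole in an infinite body with two-dimensional bulk modulus $k$ and
shear modulus $\mu$, under a remote stress $\sigma_0I$. Then
$\sigma_0(|z|^2/2-\psi)$ is a trial Airy stress function, (\ref{defT}) is the
complementary energy principle, and the area of the hole increases by
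\begin{equation}\label{area}
 \frac{\sigma_0}{4}\left(\frac1k+\frac1\mu\right)T(K).
\end{equation}
Second, $(-\partial_2\psi,\partial_1\psi)$ is an incompressible velocity field
which is a rigid rotation on $K$, and (\ref{null}) is its rate of dissipation at
unit viscosity. So $T(K)$ is the torque needed to turn a cylinder of
cross-section $K$, on which no net force acts, at unit angular velocity.

The second quantity comes from the kernel
\begin{equation}
 E_\kappa(x)=-I\log|x|+\frac{x\otimes x}{\kappa|x|^2},\qquad \kappa\ge1,
\end{equation}
which up to a positive factor is the fundamental solution of plane elasticity
or, when $\kappa=1$, of Stokes flow. A \emph{load} is a finite $\R^2$-valued
measure $f$ on $K$ such that $\log|x-y|$ is integrable with respect to
$|f|\otimes|f|$. Its resultant is $F=\int df$. Set
\begin{equation}\label{defM}
 \CE_\kappa(f)=\iint df(x)\cdot E_\kappa(x-y)\,df(y),\qquad
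 F\cdot MF=\inf_{\int df=F}\CE_\kappa(f).
\end{equation}
The infimum is a quadratic form in $F$, as will also be apparent in Section
\ref{sec:M}, so it defines a symmetric matrix $M$, with eigenvalues
$m_1\le m_2$. Dilating $K$ by a factor $s$ replaces $M$ by $M-I\log s$. The
degenerate scales are the factors $s_j=e^{m_j}$ at which this matrix is
singular \cite{VM,CB1}.

We write $\CE_\infty$ for the energy with the kernel $-I\log|x|$, and $\lambda$
for the equilibrium measure of $K$. The potential of $\lambda$ equals
$\log(1/c)$ on $K$, and signed measures of total mass zero have non-negative
logarithmic energy \cite{ST}. Hence
\begin{equation}\label{log}
 \CE_\infty(f)\ge|F|^2\log(1/c),\qquad\mbox{with equality for }f=F\lambda .
\end{equation}

\section{A bound on $S$ obtained by comparing three variances}\label{sec:coef}

Let $G(w_1,w_2)=\sum G_{ij}w_1^iw_2^j$ be symmetric and holomorphic near the
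closed unit bidisc, and write $G(w,w)=\sum d_nw^n$. Group together the $n+1$
coefficients with $i+j=n$, whose sum is $d_n$. Splitting each group into its
average and its deviation from the average gives
\begin{equation}\label{split}
 \|G\|^2\equiv\sum_{i,j}|G_{ij}|^2=\sum_{n\ge0}\frac{|d_n|^2}{n+1}+V(G),
\end{equation}
where the variance is
\begin{equation}\label{var}
 V(G)=\sum_{n\ge1}\frac1{n+1}\sum_{0\le i<i'\le n}|G_{i,n-i}-G_{i',n-i'}|^2 .
\end{equation}
That $V\ge0$ is the content of Carleman's inequality \cite{Carleman}, and
Hedenmalm and Shimorin \cite{HS} have used related decompositions on the bidisc
to estimate derivatives of conformal maps. Bounds are also found by separating
averages from variances, and eliminating the unknown totals, in the method of
splitting of Milton and Nguyen \cite{MN}. Here the non-negativity of the
variances is not enough, and we need a relation between three of them.

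To obtain it, define
\begin{equation}\label{Lam}
 \Lambda G=\frac{(w_1-w_2)G(w_1,w_2)+(w_2-w_3)G(w_2,w_3)+(w_3-w_1)G(w_3,w_1)}
 {(w_1-w_2)(w_2-w_3)},
\end{equation}
and let $\langle\cdot\rangle_r$ denote the average over the torus
$|w_1|=|w_2|=|w_3|=r$.

\begin{lemma}\label{lem:var}
The function $\Lambda G$ is holomorphic in the unit tridisc, and
\begin{equation}
 V(G)=\int_0^12r^3\langle|\Lambda G|^2\rangle_r\,dr .
\end{equation}
\end{lemma}

{\it Proof:} By the symmetry of $G$,
\begin{equation}
 \Lambda G=\frac{G(w_1,w_2)-G(w_1,w_3)}{w_2-w_3}
          -\frac{G(w_1,w_3)-G(w_2,w_3)}{w_1-w_2}.
\end{equation}
The coefficient of $w_1^iw_2^jw_3^l$ is therefore $G_{i,j+l+1}-G_{i+j+1,l}$. Put
$n=i+j+l+1$ and $i'=i+j+1$. As $i,j,l$ run through the non-negative integers,
each difference in (\ref{var}) occurs exactly once. The result follows from
Parseval's identity, because $\int_0^12r^3r^{2(n-1)}dr=1/(n+1)$. \qed

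\medskip
Now suppose $K$ is normalized and regular. Put $w_j=1/\zeta_j$ and
$A(w)=\sum_{n\ge1}a_nw^n$, and consider
\begin{equation}
 G_1(w_1,w_2)=\frac{\zeta_1-\zeta_2}{g(\zeta_1)-g(\zeta_2)}
 =\left[1-w_1w_2\frac{A(w_1)-A(w_2)}{w_1-w_2}\right]^{-1},
\end{equation}
whose logarithm generates the Grunsky coefficients \cite{Duren}. As $g$ is
univalent, the expression in square brackets does not vanish. So $G_1$ is
symmetric and holomorphic near the closed bidisc. It equals $1$ when $w_1w_2=0$,
and so the functions
\begin{equation}
 G_0=\frac{G_1-1}{w_1w_2},\qquad G_2=w_1w_2\,G_1
\end{equation}
are also symmetric and holomorphic there.

\begin{lemma}\label{lem:geo}
These functions satisfy $(\Lambda G_1)^2=(\Lambda G_0)(\Lambda G_2)$.
\end{lemma}

{\it Proof:} By continuity we may take $w_1,w_2,w_3$ distinct and non-zero. With
indices taken modulo $3$, let
\begin{equation}
 \alpha_j=\zeta_j-\zeta_{j+1},\qquad \beta_j=w_j-w_{j+1},\qquad
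 \delta_j=g(\zeta_j)-g(\zeta_{j+1}).
\end{equation}
Each of these three triples sums to zero. At the point $(w_j,w_{j+1})$ we have
$G_1=\alpha_j/\delta_j$ and $w_jw_{j+1}=-\beta_j/\alpha_j$, and hence
\begin{equation}\label{three}
 \beta_jG_0=\alpha_j-\frac{\alpha_j^2}{\delta_j},\qquad
 \beta_jG_1=\frac{\alpha_j\beta_j}{\delta_j},\qquad
 \beta_jG_2=-\frac{\beta_j^2}{\delta_j}.
\end{equation}
For any triples summing to zero, eliminating the third members gives
\begin{equation}
 \sum_{j=1}^3\frac{\alpha_j\beta_j}{\delta_j}
 =-\frac{XY}{\delta_1\delta_2\delta_3},\qquad
 X=\alpha_1\delta_2-\alpha_2\delta_1,\quad Y=\beta_1\delta_2-\beta_2\delta_1 .
\end{equation}
We sum (\ref{three}) over $j$ and apply this identity to the pairs
$(\alpha,\alpha)$, $(\alpha,\beta)$ and $(\beta,\beta)$. With
$Z=\beta_1\beta_2\delta_1\delta_2\delta_3$ the result is
\begin{equation}\label{XY}
 \Lambda G_0=X^2/Z,\qquad \Lambda G_1=-XY/Z,\qquad \Lambda G_2=Y^2/Z,
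\end{equation}
which proves the claim. \qed

\medskip
The coefficients of $G_0$ and $G_2$ are shifts of those of $G_1$, so
\begin{equation}
 \|G_0\|^2=\|G_1\|^2-1,\qquad \|G_2\|^2=\|G_1\|^2 .
\end{equation}
On the diagonal $G_1(w,w)=\sum b_nw^n$, and (\ref{split}) becomes
\begin{eqnarray}
 V(G_0)&=&\|G_1\|^2-1-\sum_{n\ge2}\frac{|b_n|^2}{n-1},\nonumber\\
 V(G_1)&=&\|G_1\|^2-1-\sum_{n\ge2}\frac{|b_n|^2}{n+1},\\
 V(G_2)&=&\|G_1\|^2-\frac13-\sum_{n\ge2}\frac{|b_n|^2}{n+3}.\nonumber
\end{eqnarray}
The unknown $\|G_1\|^2$, which can be arbitrarily large, drops out of the second
difference:
\begin{equation}
 V(G_0)-2V(G_1)+V(G_2)=\frac23-8S .
\end{equation}
By Lemma \ref{lem:geo}, $|\Lambda G_1|^2=|\Lambda G_0||\Lambda G_2|$. Lemma
\ref{lem:var} then expresses the left-hand side as the integral of a square,
\begin{equation}\label{sos}
 \frac23-8S=\int_0^12r^3
 \left\langle\big(|\Lambda G_0|-|\Lambda G_2|\big)^2\right\rangle_r dr .
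\end{equation}

If $K$ is normalized but not regular, the $G_j$ are still holomorphic in the
open bidisc and satisfy (\ref{XY}). We apply (\ref{sos}) to $t^{-1}K_t$, for
which $G_1$ is replaced by $G_1(w_1/t,w_2/t)$, and let $t$ decrease to $1$. The
left-hand side converges by monotone convergence, and the integrand converges
pointwise. By Fatou's lemma, (\ref{sos}) remains true with $\ge$ in place of
equality. Since $S$ is unchanged by translations and dilations, we arrive at

\begin{theorem}\label{thm:S}
For every compact connected set $K$ with more than one point, the coefficients
of $c/g'$ satisfy
\begin{equation}\label{Sbound}
 S=\sum_{n\ge2}\frac{|b_n|^2}{(n-1)(n+1)(n+3)}\le\frac1{12}.
\end{equation}
\end{theorem}

\section{Bounds on the compressibility and on the torque}\label{sec:T}

Suppose first that $K$ is normalized and regular. Let $U=\log\rho$ in $D$ and
$U=0$ elsewhere, and take
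\begin{equation}\label{trial}
 \psi=\frac{|z|^2}{2}-\Psi,\qquad \Psi=\sinh2U-2U .
\end{equation}
As $\Psi=O(U^3)$ near $\partial D$, this function is twice continuously
differentiable, and it equals $|z|^2/2$ outside $D$. At infinity
$\zeta(z)=z+O(1/z)$, which gives $\nabla\nabla\psi=O(|z|^{-2})$. In $D$,
\begin{equation}
 \Delta\Psi=4\sinh(2U)\,|\nabla U|^2=2(1-\rho^{-4})|B|^2,
\end{equation}
and the element of area is $|B|^{-2}\rho\,d\rho\,d\theta$. So, as $R\to\infty$,
the area of $K_R$ is $\pi R^2+o(1)$, and
\begin{eqnarray}
 \int_{K_R}\Delta\Psi&=&4\pi\int_1^R(1-\rho^{-4})\rho\,d\rho
 \;=\;2\pi(R^2-2)+o(1),\nonumber\\
 \int_{K_R}(\Delta\Psi)^2&=&8\pi\sum_{n\ge0}|b_n|^2
 \int_1^R(1-\rho^{-4})^2\rho^{1-2n}d\rho\\
 &=&4\pi\left(R^2-\frac83+8S\right)+o(1).\nonumber
\end{eqnarray}
On expanding $(\Delta\psi)^2=(2-\Delta\Psi)^2$ the terms in $R^2$ cancel,
leaving
\begin{equation}
 \int_{\R^2}(\Delta\psi)^2=\frac{16\pi}3+32\pi S .
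\end{equation}
For an arbitrary $K$ we carry out this construction, translated and rescaled,
for $K_t$. The resulting function is admissible for $K$, and letting $t\to1$
gives
\begin{equation}\label{TS}
 T(K)\le\left(\frac{16\pi}3+32\pi S\right)c^2 .
\end{equation}

The lower bound corresponds to the dilute limit of the bound in \cite{GT}, and
we include a direct proof. Let $K$ be normalized, and let $\psi$ be smooth,
admissible and affine outside a disc. Then $W=2\bar\partial\psi$ equals $z$ near
$K$ and is constant near infinity. The function
\begin{equation}\label{q}
 q(z)=\zeta'(z)/\zeta(z)^2=z^{-2}+O(z^{-3})
\end{equation}
is holomorphic in $D$, with $\int_D|q|^2=\pi$. For $t$ close to $1$, Green's
formula gives
\begin{equation}
 \int_Dq\,\bar\partial W=-\frac1{2i}\oint_{\partial K_t}zq\,dz=-\pi .
\end{equation}
So $\int|\bar\partial W|^2\ge\pi$ by the Cauchy--Schwarz inequality, and
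$\int(\Delta\psi)^2\ge4\pi$ by (\ref{null}). Together with (\ref{TS}) and
Theorem \ref{thm:S} this establishes

\begin{theorem}\label{thm:T}
Every compact connected set $K$ of capacity $c>0$ satisfies
\begin{equation}\label{main}
 4\pi c^2\le T(K)\le8\pi c^2 .
\end{equation}
\end{theorem}

\begin{remark}
Since the mean polarizability of the hole is $2\pi c^2$, (\ref{area}) and
(\ref{main}) show that an electrical measurement determines the expansion of a
connected hole to within a factor of two, however branched or convoluted the
hole may be. Also, a curve of length $L$ has $c\le L/4$ \cite{Ransford}. So under
hydrostatic tension no curved crack opens to a greater area than the straight
crack of the same length.
\end{remark}

\section{The attainability condition for (\ref{main})}\label{sec:att}

The lower bound is attained by discs, as one sees by taking $\psi$ to be a
multiple of $\log|z|$, plus a constant, outside a slightly larger disc. For the
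upper bound we need the following lemma.

\begin{lemma}\label{lem:eq}
Equality holds in (\ref{Sbound}) exactly when $K$ is a segment.
\end{lemma}

{\it Proof:} For a segment $|b_n|$ is $1$ for even $n$ and $0$ for odd $n$, and
the sum telescopes to $1/12$. Conversely let $K$ be normalized, with $S=1/12$.
Then the integral in (\ref{sos}) vanishes. By continuity and (\ref{XY}),
$|X|=|Y|$ for any three distinct points $\zeta_j$ of the same modulus. Now
$-X/(\delta_1\delta_2\delta_3)$ and $-Y/(\delta_1\delta_2\delta_3)$ are the
second divided differences of $\zeta(z)$ and of $1/\zeta(z)$ at the points
$g(\zeta_j)$. Letting the three points merge along their circle, we find
\begin{equation}
 |\zeta''|=|(1/\zeta)''|\quad\mbox{throughout }D .
\end{equation}
Both second derivatives are holomorphic, and $(1/\zeta)''\sim2z^{-3}$ at
infinity. Hence $(\zeta+\varepsilon/\zeta)''=0$ for a constant $\varepsilon$ of
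modulus one. The normalization at infinity gives
$g(\zeta)=\zeta+\varepsilon/\zeta$, so $K$ is a segment. \qed

\medskip
By (\ref{TS}) and the lemma, $T(K)<8\pi c^2$ unless $K$ is a segment. It remains
to check that the segment $[-2,2]$, for which $g=\zeta+1/\zeta$, has $T=8\pi$.
Take $\psi$, $W$ and $q$ as in the proof of the lower bound. We have
$\Delta\psi=2\partial W$, and $\bar q\,d\bar z=-t^{-2}d\zeta$ on $\partial K_t$.
Thus
\begin{equation}
 \int_D\bar q\,\Delta\psi=\lim_{t\to1}\frac1i\oint_{\partial K_t}z\bar q\,d\bar z
 =-2\pi .
\end{equation}
Moreover
\begin{equation}
 \int_Dq^2=\int_{|\zeta|>1}\zeta^{-4}\,\frac{1-\bar\zeta^{-2}}{1-\zeta^{-2}}=0,
\end{equation}
because the integrand has average zero on each circle. So
$\int_D(\Real q)^2=\pi/2$, and the Cauchy--Schwarz inequality gives
$\int(\Delta\psi)^2\ge(2\pi)^2/(\pi/2)=8\pi$. This yields

\begin{theorem}\label{thm:eq}
Both bounds in (\ref{main}) are optimal, and $T(K)=8\pi c^2$ if, and only if,
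$K$ is a line segment.
\end{theorem}

Every intermediate value occurs too. For an ellipse with semi-axes $a$ and $b$
one has $c=(a+b)/2$, and the classical solution \cite{Muskhelishvili} gives
$T=2\pi(a^2+b^2)$.

\section{Bounds for clamped plates obtained by inversion}\label{sec:plate}

Let $\Omega\ne\C$ be a simply connected domain, and let $r$ be its conformal
radius at $z_0\in\Omega$. The value at $(z_0,z_0)$ of the Green function of
$\Delta^2$, with clamped boundary conditions, is
\begin{equation}\label{Gam}
 \Gamma=\sup_{0\ne\phi\in C_c^\infty(\Omega)}
 \frac{\phi(z_0)^2}{\int_\Omega(\Delta\phi)^2}.
\end{equation}
This is the deflection, under a unit point load, of a plate of unit stiffness.
The set
\begin{equation}
 K=\{0\}\cup\{1/(y-z_0):y\notin\Omega\}
\end{equation}
is compact and connected, and has capacity $1/r$. In (\ref{Gam}) we may assume
$\phi(z_0)=1/2$. Following Michell \cite{Michell}, put
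\begin{equation}\label{inv}
 \psi(z)=|z|^2\left[\tfrac12-\phi(z_0+1/z)\right].
\end{equation}
This equals $|z|^2/2$ near $K$, and Taylor expansion of $\phi$ at $z_0$ shows
that $\nabla\nabla\psi=O(|z|^{-2})$ at infinity. So $\psi$ is admissible.
Conversely, if $\psi$ is smooth, admissible and affine outside a disc, then
(\ref{inv}) defines a function $\phi\in C_c^\infty(\Omega)$ which is a
polynomial near $z_0$, with $\phi(z_0)=1/2$. Differentiation gives
\begin{equation}
 \bar\partial^2\psi(z)=-z\,\bar z^{-3}\,(\bar\partial^2\phi)(z_0+1/z),
\end{equation}
and the Jacobian of the inversion is $|z|^{-4}$. By (\ref{null}),
$\int(\Delta\psi)^2=\int(\Delta\phi)^2$, and therefore $\Gamma=1/(4T(K))$.
Theorems \ref{thm:T} and \ref{thm:eq} now give

\begin{theorem}\label{thm:plate}
For every simply connected domain $\Omega\ne\C$ and every $z_0\in\Omega$,
\begin{equation}
 \frac{r^2}{32\pi}\le\Gamma\le\frac{r^2}{16\pi}.
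\end{equation}
The upper bound is attained by discs. The lower bound is attained if, and only
if, the complement of $\Omega$ is a ray, or a pair of opposite rays, lying on a
line through $z_0$.
\end{theorem}

\section{Bounds on the degenerate scales}\label{sec:M}

The same sum $S$ turns out to control translations as well as rotations.

\begin{lemma}\label{lem:drag}
Let $K$ be normalized and regular, and let $f$ be a smooth vector field on
$\R^2$ which vanishes in $D$ and has resultant $e_1=(1,0)$. Then
\begin{equation}
 \CE_1(f)\ge\frac{|1+a_1|^2}{12}.
\end{equation}
\end{lemma}

{\it Proof:} The velocity $u=E_1*f$ is smooth and satisfies
$-\Delta u+\nabla p=4\pi f$ and $\nabla\cdot u=0$. Let
$\omega=\curl u=\partial_1u_2-\partial_2u_1$. At
$x=R(\cos\varphi,\sin\varphi)$ with $R$ large,
\begin{equation}\label{far}
 u=E_1(x)e_1+O(R^{-1}),\quad \omega=\frac{2\sin\varphi}R+O(R^{-2}),\quad
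 p=\frac{2\cos\varphi}R+O(R^{-2}).
\end{equation}
For any locally Lipschitz divergence free field $\tilde u$, integration by parts
gives
\begin{equation}\label{green}
 \int_{|x|<R}\omega\curl\tilde u=4\pi\int f\cdot\tilde u
 +\oint_{|x|=R}(\omega\,\tilde u\cdot\tau-p\,\tilde u\cdot n),
\end{equation}
where $n$ is the outward normal and $\tau$ the counterclockwise tangent. On the
circle, $E_1e_1\cdot\tau=\log R\,\sin\varphi$ and
$E_1e_1\cdot n=(1-\log R)\cos\varphi$. So the choice $\tilde u=u$ gives
\begin{equation}\label{uu}
 \int_{|x|<R}\omega^2=4\pi\CE_1(f)+4\pi\log R-2\pi+o(1).
\end{equation}

The functions $U=\log\rho$ and $h=(\rho-\rho^{-1})\cos\theta$ are harmonic in
$D$ and vanish on its boundary. Hence the field
\begin{equation}
 v=U\nabla h-h\nabla U\quad\mbox{in }D,\qquad v=0\quad\mbox{elsewhere},
\end{equation}
is locally Lipschitz and divergence free, and $f\cdot v=0$. At infinity
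$v=-E_1(x)e_1+O(R^{-2}\log R)$. So the choice $\tilde u=v$ gives
\begin{equation}\label{uv}
 \int_{|x|<R}\omega\curl v=-4\pi\log R+2\pi+o(1).
\end{equation}
In $D$, $\curl v$ is twice the Jacobian of the pair $(U,h)$, that is
\begin{equation}
 \curl v=-2\rho^{-1}(1-\rho^{-2})|B|^2\sin\theta .
\end{equation}
To integrate its square we use
\begin{equation}
 \int_0^{2\pi}|B|^2\sin^2\theta\,d\theta
 =\pi\sum_{n\ge0}\left[|b_n|^2\rho^{-2n}
 -\Real(b_n\bar b_{n+2})\rho^{-2n-2}\right]
\end{equation}
and
\begin{equation}
 \gamma_n\equiv\int_1^\infty(1-\rho^{-2})^2\rho^{-2n-1}d\rho
 =\frac1{n(n+1)(n+2)},\qquad n\ge1 .
\end{equation}
For $n=0$ the last integral, taken up to $R$, is $\log R-3/4+o(1)$. The disc
$|x|<R$ and the region $K_R$ differ by a set of bounded area on which
$\curl v=O(1/R)$. Therefore
\begin{equation}\label{vv}
 \int_{|x|<R}(\curl v)^2=4\pi\left(\log R-\frac34+\Phi\right)+o(1),
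\end{equation}
where
\begin{equation}
 \Phi=\sum_{n\ge2}\gamma_n|b_n|^2-\sum_{n\ge0}\gamma_{n+1}\Real(b_n\bar b_{n+2}).
\end{equation}
As the integral of $(\omega+\curl v)^2$ is non-negative, (\ref{uu}), (\ref{uv})
and (\ref{vv}) imply
\begin{equation}\label{EPhi}
 \CE_1(f)\ge\frac14-\Phi .
\end{equation}
Now substitute
$-2\Real(b_n\bar b_{n+2})=|b_n|^2+|b_{n+2}|^2-|b_n+b_{n+2}|^2$ in $\Phi$, and
observe that $\gamma_1=1/6$ and
\begin{equation}
 \frac{\gamma_{n-1}}2+\gamma_n+\frac{\gamma_{n+1}}2
 =\frac2{(n-1)(n+1)(n+3)},\qquad n\ge2 .
\end{equation}
Using Theorem \ref{thm:S}, and keeping only the term $n=0$ of the last sum
below, we get
\begin{equation}
 \Phi=\frac1{12}+2S-\frac12\sum_{n\ge0}\gamma_{n+1}|b_n+b_{n+2}|^2
 \le\frac14-\frac{|1+a_1|^2}{12}.
\end{equation}
Inserting this in (\ref{EPhi}) completes the proof. \qed

\medskip
Let $K$ now be arbitrary, and let $f$ be a load on $K$ with resultant $F\ne0$.
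Convolving $f$ with a narrow radial mollifier gives a smooth field, supported in
$K_t$, with the same resultant. Its energy tends to $\CE_1(f)$ as the mollifier
shrinks. Indeed the mollified kernel converges pointwise away from the origin,
and on bounded sets it is dominated by a constant plus $|\log|x||$, since
$-\log|x|$ is superharmonic. Rotate the axes so that $F$ points along $e_1$,
which does not change $|a_1|$. We then apply Lemma \ref{lem:drag} to the
normalized copy of $K_t$, undo the scaling, and let $t\to1$. This gives the case
$\kappa=1$ of
\begin{equation}\label{Ebound}
 \CE_\kappa(f)\ge|F|^2\left[\log\frac1c+\frac{(1-|a_1|)^2}{12\kappa}\right].
\end{equation}
The case $\kappa>1$ follows from (\ref{log}), because
$\CE_\kappa=(1-\kappa^{-1})\CE_\infty+\kappa^{-1}\CE_1$. The case $F=0$ follows
by adding a small multiple of $e_1\lambda$ to $f$. In particular
$\CE_\kappa(f)-|F|^2\log(1/c)$ is a non-negative quadratic form in $f$, and so
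its infimum at fixed $F$ is a quadratic form in $F$.

In the other direction, the trial loads $e_1\lambda$ and $e_2\lambda$ give
\begin{equation}\label{trace}
 m_1+m_2=\Tr M\le2\log(1/c)+1/\kappa .
\end{equation}
Upper bounds of this kind are the subject of \cite{CB1}. Combining
(\ref{trace}) with (\ref{Ebound}) we obtain

\begin{theorem}\label{thm:M}
For every compact connected set $K$ of capacity $c>0$, and every $\kappa\ge1$,
the degenerate scales satisfy
\begin{equation}\label{scales}
 \frac1c\le s_1\le s_2\le\frac{e^{1/\kappa}}c .
\end{equation}
A line segment attains both outer bounds, and no other set attains either.
\end{theorem}

{\it Proof:} By (\ref{Ebound}), $m_1\ge\log(1/c)$, and equality forces
$|a_1|=1$, so that $K$ is a segment. By (\ref{trace}) it follows that
$m_2\le\log(1/c)+1/\kappa$, and equality here forces $m_1=\log(1/c)$. If $K$ is
a segment with unit tangent $\tau$, then every load has
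$\CE_\kappa(f)=\CE_\infty(f)+(\tau\cdot F)^2/\kappa$. So (\ref{log}) gives
$M=I\log(1/c)+\tau\otimes\tau/\kappa$. \qed

\medskip
Our proofs use the connectedness of $K$ in an essential way, and we do not know
whether (\ref{scales}) holds for disconnected sets. Nor do they extend to three
dimensions, where capacity is commonly used to approximate the Stokes drag
\cite{HD}.

\begin{remark}
When $c<1$ we have $\CE_1\ge0$, and hence
$\CE_\kappa\ge(1-\kappa^{-1})\CE_\infty$. So the scaling rule $c<1$, familiar
from Laplace's equation, also makes the elastic single layer operator positive
definite and the Stokes operator non-negative. The segment shows that the
constant $1$ cannot be increased. In hydrodynamic terms, a circle of radius $a$
has $M=(\frac12-\log a)I$ when $\kappa=1$. Thus (\ref{scales}) says that, along
each principal direction, a cylinder of connected cross-section translates like
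a circular cylinder whose radius lies between $c/\sqrt e$ and $c\sqrt e$. The
extremes are a flat plate moving edgewise and the same plate moving broadside.
\end{remark}

\begin{thebibliography}{99}

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, {\it Isoperimetric Inequalities in
Mathematical Physics}, Princeton University Press, 1951.

\bibitem{Ransford} T. Ransford, {\it Potential Theory in the Complex Plane},
Cambridge University Press, 1995.

\bibitem{Muskhelishvili} N. I. Muskhelishvili, {\it Some Basic Problems of the
Mathematical Theory of Elasticity}, Noordhoff, 1953.

\bibitem{Zimmerman} R. W. Zimmerman, Compressibility of two-dimensional cavities
of various shapes, {\it J. Appl. Mech.} 53 (1986).

\bibitem{KTS} M. Kachanov, I. Tsukrov and B. Shafiro, Effective moduli of solids
with cavities of various shapes, {\it Appl. Mech. Rev.} 47 (1994).

\bibitem{GT} L. V. Gibiansky and S. Torquato, Rigorous link between the
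conductivity and elastic moduli of fibre-reinforced composite materials,
{\it Phil. Trans. R. Soc. Lond. A} 353 (1995).

\bibitem{McLean} W. McLean, {\it Strongly Elliptic Systems and Boundary Integral
Equations}, Cambridge University Press, 2000.

\bibitem{VM} R. Vodi\v{c}ka and V. Manti\v{c}, On invertibility of elastic
single-layer potential operator, {\it J. Elasticity} 74 (2004).

\bibitem{DM} W. Dijkstra and R. M. M. Mattheij, Condition number of the BEM
matrix arising from the Stokes equations in 2D, {\it Eng. Anal. Bound. Elem.} 32
(2008).

\bibitem{CB1} A. Corfdir and G. Bonnet, Variational formulation and upper bounds
for degenerate scales in plane elasticity, {\it J. Elasticity} 118 (2015).

\bibitem{CB2} A. Corfdir and G. Bonnet, Exact degenerate scales in plane
elasticity using complex variable methods, {\it Int. J. Solids Struct.} 80
(2016).

\bibitem{Garabedian} P. R. Garabedian, A partial differential equation arising
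in conformal mapping, {\it Pacific J. Math.} 1 (1951).

\bibitem{Duren} P. L. Duren, {\it Univalent Functions}, Springer, 1983.

\bibitem{ST} E. B. Saff and V. Totik, {\it Logarithmic Potentials with External
Fields}, Springer, 1997.

\bibitem{Carleman} T. Carleman, Zur Theorie der Minimalfl\"achen, {\it Math. Z.}
9 (1921).

\bibitem{HS} H. Hedenmalm and S. Shimorin, Weighted Bergman spaces and the
integral means spectrum of conformal mappings, {\it Duke Math. J.} 127 (2005).

\bibitem{MN} G. W. Milton and L. H. Nguyen, Bounds on the volume fraction of
2-phase, 2-dimensional elastic bodies and on (stress, strain) pairs in
composites, {\it C. R. M\'ecanique} 340 (2012).

\bibitem{Michell} J. H. Michell, The inversion of plane stress, {\it Proc.
London Math. Soc.} 34 (1901).

\bibitem{HD} J. B. Hubbard and J. F. Douglas, Hydrodynamic friction of
arbitrarily shaped Brownian particles, {\it Phys. Rev. E} 47 (1993).

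\end{thebibliography}
\end{document}
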